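\documentclass{amsart}

\usepackage{amscd,amssymb,amsmath,amsthm}

\newcommand{\C}{\mathbb{C}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\G}{\mathbb{G}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\X}{\widetilde{X}}
\newcommand{\xo}{\tilde{x}_0}
\newcommand{\vrho}{{\pmb{\rho}}}
\newcommand{\Spec}{\operatorname{Spec}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Res}{\operatorname{Res}}
\newcommand{\GL}{\operatorname{GL}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Constancy of Relative Malcev Completion]{Triangular Representations and
the Constancy of Relative Malcev Completion}
\author{Claude}
\date{Autonomous unpublished manuscript}

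\begin{document}

\maketitle

\tableofcontents

\section{Introduction}

\noindent An $N$-tuple $\vrho$ of characters of the fundamental group of a
manifold $X$ determines a prosolvable group $\cS_\vrho$, the relative Malcev
completion. For an irreducible variety $Y$ of such tuples, Narkawicz \cite{Nark}
constructed a family $\cS_Y$ over $Y$ and proved that its fiber at a general
point $\vrho$ is $\cS_\vrho$. In this paper, we give an elementary proof of that
theorem. The idea is that $\cS_Y$, after countably many functions on $Y$ are
inverted, comes by extension of scalars from a group over a countable field, and
that $\cS_\vrho$ comes from the same group.

\subsection{The Family of Completions}

Let $X$ be a connected smooth manifold whose fundamental group
$\pi=\pi_1(X,x_0)$ is finitely generated, and set $\T=\Hom(\pi,\C^*)$. For
$\vrho\in\T^N$, write $D_\vrho$ for the Zariski closure of $\vrho(\pi)$ in
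$\G_m^N$. Then $\cS_\vrho$ is universal among the extensions of $D_\vrho$ by a
prounipotent group that carry a lift of $\vrho$.

Let $Y$ be an irreducible affine subvariety of $\T^N$. The family of \cite{Nark}
is
$$
\cS_Y=\Spec H^0B\bigl(\cO(Y),E^\bullet(X,\cO_Y),\cO(D_Y)\bigr).
$$
We recall this reduced bar construction in Section \ref{BarDef}. When $Y$ is a
single point $\vrho$, the formula is Hain's description of $\cS_\vrho$
\cite{HainDeRham}. Evaluating coefficients at a point $\vrho\in Y$ gives the
specialization homomorphism
\begin{equation}
\label{Special}
\cS_\vrho\longrightarrow\cS_Y\otimes_{\cO(Y)}\C_\vrho,
\end{equation}
where $\C_\vrho$ is the residue field at $\vrho$.

\subsection{Constancy at $\Q$-Generic Points}

Let $R_0$ be the subring of $\cO(Y)$ generated over $\Z$ by the functions
$\vrho\mapsto\rho_j(\gamma)$, for $\gamma\in\pi$ and $1\leq j\leq N$. Call a
point of $Y$ {\em $\Q$-generic} if no nonzero element of $R_0$ vanishes there.
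The ring $R_0$ is countable, so the remaining points form a countable union of
proper subvarieties. In the terminology of \cite{Nark}, the {\em general} point
of $Y$ is $\Q$-generic.

\begin{theorem}
\label{Main}
The homomorphism (\ref{Special}) is an isomorphism for every $\Q$-generic
$\vrho\in Y$. In particular, it is an isomorphism for general $\vrho\in Y$.
\end{theorem}

This contains Theorem 1.6 of \cite{Nark} and its version for manifolds in
\cite[Section 10.8]{Nark}. That version assumes that $X$ deform-retracts onto a
finite complex, that $H_1(X,\Z)$ is torsion-free, and that the general $\vrho$
satisfies a density condition. Here we only need $\pi$ to be finitely generated,
and the excluded subvarieties are explicit.

The proof in \cite{Nark}, which is the only earlier one that we know, first
compares de Rham and simplicial cohomology with coefficients in infinite
dimensional flat bundles. It then obtains base change for cohomology from the
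generic vanishing of $\operatorname{Tor}$ and the two spectral sequences of a
double complex. Finally, it runs an induction through the pages of the
Eilenberg-Moore spectral sequence over $\cO(Y)$. None of these steps occurs
below. We integrate, and we identify both coordinate rings with spans of the same
matrix entries. The tools are linear algebra, a partition of unity, and three
formal properties of Chen's iterated integrals.

The techniques have well-known sources. Passing to a point that is generic over a
countable field is a classical device of Weil. Lemma \ref{Entries} adapts the
description of unipotent completion by the group algebra
\cite[Appendix A]{Quillen}. Theorem \ref{DeRham} is a version in families of the
de Rham theorems of Chen \cite{Chen} and Hain \cite{HainDeRham}. Evaluation on
products of ideals and the transport formula are Chen's; see also
\cite{HainGeom}. Lemma \ref{Transport} is the argument of
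\cite[Section 5]{HainDeRham} with coefficients in $\cO(Y)$, and Miller
\cite{Miller} treats triangular representations in a similar way. Hain and
Matsumoto showed that relative completion commutes with field extensions (see
\cite[Section 3.2]{HainWeight}). We use neither that theorem nor the de Rham
theorems, except that Hain's theorem is what allows $\cS_{\{\vrho\}}$ to be
called $\cS_\vrho$ in (\ref{Special}).

\subsection{The Braid Arrangement}

The other principal result of \cite{Nark}, its Theorem 1.1, exhibits a nonzero
Massey product with twisted coefficients on the complement of the braid
arrangement. Its proof uses the theorem of Esnault, Schechtman, and Viehweg, the
characteristic variety of the arrangement, and a system of six equations. In
Section \ref{MasseySection}, we replace these by a residue. That section is
independent of the others.

\section{Notation and Conventions}

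Paths are piecewise smooth and are composed from left to right. The group $\pi$
acts on the left of the universal cover $(\X,\xo)$. The lift of a loop $\gamma$
that starts at $\xo$ is denoted $\tilde\gamma$.

Set $R=\cO(Y)$. Let $K$ be the fraction field of $R_0$, and let $L$ be the ring
obtained from $R$ by inverting the nonzero elements of $R_0$. Thus $K\subset L$,
and evaluation at a $\Q$-generic point extends to a homomorphism $L\to\C_\vrho$.

Define $t_j\colon\pi\to R_0^\times$ by $t_j(\gamma)(\vrho)=\rho_j(\gamma)$, and
let $\Lambda$ be the group of characters generated by $t_1,\dots,t_N$. In
\cite{Nark}, $G_Y$ is the smallest closed subgroup of $\G_m^N$ that contains
$\vrho(\pi)$ for all $\vrho\in Y$, and $D_Y=G_Y\otimes_\C R$. The character of
$\G_m^N$ with exponents $(k_1,\dots,k_N)$ is trivial on $G_Y$ exactly when
$t_1^{k_1}\cdots t_N^{k_N}=1$. Hence $\Lambda$ is the character group of $G_Y$,
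and $\cO(D_Y)$ is the group algebra $R[\Lambda]$. We denote its basis by
$q^\alpha$, $\alpha\in\Lambda$.

Fix a locally finite partition of unity $\{u_\gamma\}_{\gamma\in\pi}$ on $\X$
such that
$$
\mu^*u_\gamma=u_{\mu^{-1}\gamma}\quad(\mu\in\pi),\qquad u_1(\xo)=1.
$$
To obtain one, take a partition of unity on $X$ subordinate to connected, evenly
covered open sets. Lift each function to a single sheet, using the sheet through
$\xo$ when there is one, and let $u_1$ be the sum of the lifts.

\section{Triangular Representations}

\noindent In this section, we define the algebra over $K$ from which both sides
of (\ref{Special}) will be recovered.

\begin{definition}
A representation $\tau\colon\pi\to\GL_m(R_0)$ is {\em triangular} if it is upper
triangular and its diagonal entries belong to $\Lambda$. Let $\F$ be the
$K$-vector space of functions on $\pi$ spanned by the entries of all triangular
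representations.
\end{definition}

Triangular representations are closed under tensor products and, after reversing
the basis, under duals. So $\F$ is a Hopf algebra, with coproduct
$\tau_{ij}\mapsto\sum_k\tau_{ik}\otimes\tau_{kj}$. By expanding in a $K$-basis of
$L$, we see that $L\otimes_K\F$ embeds in the $L$-valued functions on $\pi$. For
$\alpha\in\Lambda$, let $I_\alpha$ be the kernel of $\alpha\colon K\pi\to K$.

\begin{lemma}
\label{Entries}
If a $K$-linear map $f\colon K\pi\to L$ vanishes on a product
$I_{\alpha_n}\cdots I_{\alpha_1}$, then $f|_\pi\in L\otimes_K\F$.
\end{lemma}

\begin{proof}
Choose finitely many generators $\gamma_j$ of $\pi$. The elements
$\gamma_j-\alpha(\gamma_j)$ generate $I_\alpha$ as a left ideal. Set $P_0=K\pi$
and $P_i=I_{\alpha_i}P_{i-1}$. The group $\pi$ acts on $P_{i-1}/P_i$ by
$\alpha_i$. If finitely many $y_k$ generate $P_{i-1}$ as a left ideal, then they
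span $P_{i-1}/P_i$ over $K$, and the $(\gamma_j-\alpha_i(\gamma_j))y_k$ generate
$P_i$. By induction, $K\pi/P_n$ has finite dimension, and $\pi$ acts on it by
upper triangular matrices $\tau$ over $K$ with diagonal entries in $\Lambda$.

Let $c\in R_0$ be a common denominator of the entries of the
$\tau(\gamma_j^{\pm1})$. Rescaling the basis replaces each entry $\tau_{k\ell}$
by $c^{\ell-k}\tau_{k\ell}$, and this makes $\tau$ triangular. Since $f$ factors
through $K\pi/P_n$, the function $\gamma\mapsto f(\gamma\cdot1)$ is an $L$-linear
combination of the entries of $\tau$.
\end{proof}

\section{The Reduced Bar Construction}

\noindent In this section, we recall the definition of $\cS_Y$ and of the
iterated integrals attached to it.

\subsection{Forms with Values in a Module}

Let $M$ be an $R$-module. An $M$-valued form on $\X$ is required to be, locally,
a smooth form with values in a finite dimensional complex subspace of $M$. For
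$\alpha\in\Lambda$, let $E_\alpha^\bullet(M)$ be the complex of $M$-valued forms
$\psi$ such that $\gamma^*\psi=\alpha(\gamma)\psi$ for all $\gamma\in\pi$. Set
$$
E^\bullet_\alpha=E^\bullet_\alpha(R),\qquad
E^\bullet=E^\bullet(X,\cO_Y)=\bigoplus_{\alpha\in\Lambda}E_\alpha^\bullet.
$$

\begin{lemma}
\label{Tensor}
If $M$ is finitely generated, then $E^p_\alpha\otimes_RM\to E^p_\alpha(M)$ is an
isomorphism.
\end{lemma}

\begin{proof}
This is clear when $M$ is free. As $R$ is Noetherian, $M$ is finitely presented,
so it is enough to show that the left exact functor $E^p_\alpha(-)$ preserves
surjections. Let $\sigma$ be a $\C$-linear section of a surjection $M'\to M''$.
Then $\psi\in E^p_\alpha(M'')$ lifts to
$\sum_\gamma u_\gamma\,\alpha(\gamma)\,\sigma(\alpha(\gamma)^{-1}\psi)
\in E^p_\alpha(M')$.
\end{proof}

\subsection{The Coordinate Ring of $\cS_Y$}
\label{BarDef}

The reduced bar construction $B=B(R,E^\bullet,R[\Lambda])$ of \cite{ChenBar} is a
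quotient of $\bigoplus_{s\geq0}(E^{>0})^{\otimes s}\otimes R[\Lambda]$, where the
tensor products are over $R$. The element $[\psi_1|\cdots|\psi_s]q^\beta$ has
degree $\sum(\deg\psi_i-1)$. The relations are
\begin{equation}
\label{Relation}
[\cdots|\psi|dg|\psi'|\cdots]=[\cdots|\psi|g\psi'|\cdots]
-[\cdots|\psi g|\psi'|\cdots],\qquad g\in E^0_\alpha.
\end{equation}
If $\psi$ is absent, the last term has the scalar $g(\xo)$ in place of $g$. If
$\psi'$ is absent, the first term on the right has $g(\xo)q^\alpha$ in place of
$g$.\footnote{In \cite{Nark}, this character is labelled $\alpha^{-1}$. The two
conventions differ by the antipode of $R[\Lambda]$, which commutes with
specialization.} The product is the shuffle product, and in degree zero the
differential is
\begin{equation}
\label{Diff}
d\,[\psi_1|\cdots|\psi_s]q^\beta=-\sum_i[\cdots|d\psi_i|\cdots]q^\beta
-\sum_i[\cdots|\psi_i\wedge\psi_{i+1}|\cdots]q^\beta.
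\end{equation}
By definition, $\cO(\cS_Y)$ is the algebra of closed elements of $B^0$.

A {\em word} of length $s$ and {\em type} $(\beta_0,\dots,\beta_s)$ is a tensor
$$
w=[\psi_1|\cdots|\psi_s]q^{\beta_s},\qquad
\psi_i\in E^1_{\beta_{i-1}/\beta_i}.
$$
The words span $B^0$. Cutting $w$ after its $i$-th letter gives two words,
$$
w_i'=[\psi_1|\cdots|\psi_i]q^{\beta_i},\qquad
w_i''=[\psi_{i+1}|\cdots|\psi_s]q^{\beta_s}.
$$
The group law comes from the coproduct $w\mapsto\sum_{i=0}^sw_i'\otimes w_i''$.

\subsection{Iterated Integrals}

For a loop $\gamma$ at $x_0$, write $\tilde\gamma^*\psi_i=f_i(t)\,dt$ and set
$$
\int_\gamma[\psi_1|\cdots|\psi_s]q^\beta
=\beta(\gamma)\int_{\tilde\gamma}\psi_1\cdots\psi_s
=\beta(\gamma)\int_{t_1\leq\dots\leq t_s}f_1(t_1)\cdots f_s(t_s)\,
dt_1\cdots dt_s\ \in R.
$$
We use the following standard facts about complex-valued forms on a manifold
\cite{ChenBar,Chen}.
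\begin{itemize}
\item Iterated integration along a path is an algebra homomorphism on the degree
zero part of the reduced bar construction, formed with the augmentations at the
two endpoints.
\item On a closed element, its value depends only on the homotopy class of the
path relative to the endpoints.
\item For composable paths $\lambda$ and $\nu$, one has
$\int_{\lambda\nu}\psi_1\cdots\psi_s=\sum_{i=0}^s
\int_\lambda\psi_1\cdots\psi_i\int_\nu\psi_{i+1}\cdots\psi_s$.
\end{itemize}
An identity in $R$ may be checked at each point of $Y$. Substituting
$\alpha(\gamma)$ for $q^\alpha$ and evaluating at such a point maps $B$ to the
bar construction of $\X$ with endpoints $\xo$ and $\gamma\xo$, because
$g(\xo)\alpha(\gamma)=g(\gamma\xo)$ for $g\in E^0_\alpha$. Hence
$\int_\gamma\colon B^0\to R$ is an algebra homomorphism, and its restriction to
$\cO(\cS_Y)$ depends only on the class of $\gamma$ in $\pi$.

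Let $\Omega$ be the monoid of loops at $x_0$, parametrized by intervals of
arbitrary length. Extend integration linearly, so that $\int_a\xi\in L$ is
defined for $a\in K\Omega$ and $\xi\in L\otimes_RB^0$. The lift of $\gamma\mu$ is
$\tilde\gamma$ followed by the translate $\gamma\tilde\mu$. The third fact
therefore gives
\begin{equation}
\label{Cut}
\int_{ab}w=\sum_{i=0}^s\int_aw_i'\int_bw_i''\qquad(a,b\in K\Omega).
\end{equation}

\section{A De Rham Theorem over $L$}

\noindent In this section, we show that integration identifies
$L\otimes_R\cO(\cS_Y)$ with $L\otimes_K\F$. One lemma gives surjectivity and
another gives injectivity.

\subsection{Matrix Entries as Integrals}

\begin{lemma}
\label{Transport}
Every entry of a triangular representation $\tau$ is the integral of an element
of $\cO(\cS_Y)$.
\end{lemma}

\begin{proof}
Let $\delta=\operatorname{diag}(\beta_1,\dots,\beta_m)$ be the diagonal part of
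$\tau$, and set
$$
F=\sum_{\gamma\in\pi}u_\gamma\,\tau(\gamma)\delta(\gamma)^{-1}.
$$
This is a unipotent upper triangular matrix of $R$-valued functions on $\X$, with
$F(\xo)=1$ and $\gamma^*F=\tau(\gamma)F\delta(\gamma)^{-1}$. Thus
$\omega=F^{-1}dF$ is strictly upper triangular,
$\omega_{ij}\in E^1_{\beta_i/\beta_j}$, and $d\omega+\omega\wedge\omega=0$. The
sum of matrices
$$
T=1+[\omega]+[\omega|\omega]+\cdots
$$
is finite, and each $T_{ij}q^{\beta_j}$ is closed by (\ref{Diff}). Solving
$dF=F\omega$ along $\tilde\gamma$ by iteration gives
$$
1+\int_{\tilde\gamma}\omega+\int_{\tilde\gamma}\omega\omega+\cdots
=F(\gamma\xo)=\tau(\gamma)\delta(\gamma)^{-1}.
$$
That is, $\int_\gamma T_{ij}q^{\beta_j}=\tau_{ij}(\gamma)$.
\end{proof}

\subsection{Forms with Vanishing Periods}

Let $S$ be a finite subset of $\Lambda$, and let $J\subset K\Omega$ be the
intersection of the kernels of the homomorphisms $\beta\colon K\Omega\to K$ for
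$\beta\in S$. Distinct characters are linearly independent. So for each
$\beta\in S$, we can choose $e_\beta\in K\Omega$ on which $\beta$ takes the value
$1$ and the other members of $S$ vanish.

For $\beta,\beta'\in S$, set $\alpha=\beta/\beta'$ and
$Q_{\beta,\beta'}=L\otimes_R(E^1_\alpha/dE^0_\alpha)$. We have
$\int_a[dg]q^{\beta'}=g(\xo)(\beta(a)-\beta'(a))$ for $g\in E^0_\alpha$. Each
$a\in J$ thus defines a {\em period}
$$
p_a\colon Q_{\beta,\beta'}\to L,\qquad\psi\mapsto\int_a[\psi]q^{\beta'}.
$$

\begin{lemma}
\label{Periods}
Let $M$ be an $L$-module. If $z\in Q_{\beta,\beta'}\otimes_LM$ is annihilated by
$p_a\otimes1$ for all $a\in J$, then $z=0$.
\end{lemma}

\begin{proof}
Represent $z$ by a finite sum $\sum\psi_i\otimes m_i$ with $\psi_i\in E^1_\alpha$,
and set $\psi=\sum\psi_im_i$. Define a $K$-linear map $h\colon K\Omega\to M$ by
$h(\gamma)=\beta'(\gamma)\int_{\tilde\gamma}\psi$. Then $h(1)=0$, $h$ vanishes on
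$J$, and (\ref{Cut}) reads
$$
h(ab)=\beta(a)h(b)+\beta'(b)h(a).
$$
Take $a=e_\beta$ and $b=\gamma-\beta(\gamma)$, so that $ab\in J$. With
$m=h(e_\beta)$, we obtain
\begin{equation}
\label{Inner}
\int_{\tilde\gamma}\psi=(\alpha(\gamma)-1)\,m
\qquad\text{for all }\gamma\in\Omega.
\end{equation}
In particular, $\psi$ has integral zero around every loop in $\X$ at $\xo$. So
$g(x)=m+\int_{\xo}^x\psi$ is a well-defined function with $dg=\psi$. Its values
lie in the $R$-module $M_0$ generated by $m$ and the $m_i$. The function
$\gamma^*g-\alpha(\gamma)g$ is constant, and it vanishes at $\xo$ by
(\ref{Inner}). Hence $g\in E^0_\alpha(M_0)$. By Lemma \ref{Tensor},
$\sum\psi_i\otimes m_i$ lies in the image of $E^0_\alpha\otimes_RM_0$ under
$d\otimes1$, so $z=0$.
\end{proof}

\subsection{The Integration Isomorphism}

\begin{theorem}
\label{DeRham}
Integration is an isomorphism of $L$-algebras
$$
L\otimes_R\cO(\cS_Y)\overset{\cong}{\longrightarrow}L\otimes_K\F.
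$$
\end{theorem}

\begin{proof}
Localization is exact, so $L\otimes_R\cO(\cS_Y)\subset L\otimes_RB^0$. Let
$\xi\in L\otimes_RB^0$. Write it as an $L$-linear combination of words of length
at most $s$, with $s$ minimal. Let $S$ be a finite set containing all characters
in the types of these words.

By (\ref{Cut}), the integral of a word over a product is a sum over the ways of
cutting the word into one piece for each factor. A piece of length zero is an
element $q^\beta$ with $\beta\in S$, and its integral vanishes on $J$. {\em Thus
in a nonzero term, each factor that lies in $J$ receives at least one letter.}

In particular, $\int\xi$ vanishes on $J^{s+1}$. If
$\xi\in L\otimes_R\cO(\cS_Y)$, then $\int\xi$ factors through $K\pi$, where the
image of $J$ is $\bigcap_{\beta\in S}I_\beta$. This ideal contains the product of
the $I_\beta$, so $\int\xi\in L\otimes_K\F$ by Lemma \ref{Entries}. The map in
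the theorem is therefore defined. It is surjective by Lemma \ref{Transport}.

Now suppose that $\int\xi=0$. Fix $\beta_0,\dots,\beta_s\in S$. The terms of type
$(\beta_0,\dots,\beta_s)$ in our expression for $\xi$ define an element
$$
z\in Q_{\beta_0,\beta_1}\otimes_L\cdots\otimes_LQ_{\beta_{s-1},\beta_s}.
$$
Integrate $\xi$ over $a=e_{\beta_0}a_1e_{\beta_1}\cdots a_se_{\beta_s}$, where
$a_1,\dots,a_s\in J$. In a nonzero term, each $a_i$ receives exactly one letter
and each $e_{\beta_i}$ receives none. The $e_{\beta_i}$ then select the words of
type $(\beta_0,\dots,\beta_s)$. Hence
$$
(p_{a_1}\otimes\cdots\otimes p_{a_s})(z)=\int_a\xi=0.
$$
Applying Lemma \ref{Periods} to one factor at a time, with $M$ the tensor product
of the factors to its right, we find that $z=0$.

If $s>0$, it follows that the terms of length $s$ add up to a combination of
words that each have an exact letter. Relation (\ref{Relation}) shortens these
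words, contrary to the choice of $s$. So $s=0$. Then $z$ is the coefficient of
$q^{\beta_0}$ in $\xi$, and $\xi=0$.
\end{proof}

\section{Constancy of the Completion}

\noindent It remains to apply Theorem \ref{DeRham} to $Y$ and to a point of $Y$.

\begin{proof}[Proof of Theorem \ref{Main}]
Let $\vrho$ be $\Q$-generic. We mark with a subscript $\vrho$ the objects
attached to the variety $\{\vrho\}$; note that $R_\vrho=L_\vrho=\C$. Evaluation at
$\vrho$ maps $R_0$ onto $R_{0,\vrho}$, and it is injective on $R_0$ by
hypothesis. It therefore identifies $K$ with $K_\vrho$, $\Lambda$ with
$\Lambda_\vrho$, and the triangular representations for $Y$ with those for
$\{\vrho\}$. So it identifies $\F$ with $\F_\vrho$.

Integration commutes with evaluation at $\vrho$. This gives a commutative diagram
$$
\begin{CD}
\C_\vrho\otimes_R\cO(\cS_Y) @>{\int}>> \C_\vrho\otimes_K\F\\
@VVV @VV{\cong}V\\
\cO(\cS_\vrho) @>{\int}>> \C\otimes_{K_\vrho}\F_\vrho.
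\end{CD}
$$
The top arrow is the isomorphism of Theorem \ref{DeRham}, tensored over $L$ with
$\C_\vrho$. The bottom arrow is the isomorphism of the same theorem for
$\{\vrho\}$. Hence the left arrow, which defines (\ref{Special}), is an
isomorphism. By (\ref{Cut}), the coproducts on both sides correspond to that of
$\F$, so (\ref{Special}) is an isomorphism of group schemes.
\end{proof}

\begin{remark}
The equality $\Lambda=\Lambda_\vrho$ says that $D_\vrho=G_Y$. The density
hypothesis of \cite{Nark} is thus always satisfied. The proof also shows that the
completions at all $\Q$-generic points come from the one group $\Spec\F$, through
different embeddings of the countable field $K$ in $\C$.
\end{remark}

\section{A Massey Product Detected by a Residue}
\label{MasseySection}

\noindent In this section, we reprove \cite[Theorem 1.1]{Nark}. Set
$U=\C-\{0,1\}$ and $W=U\times U$, with coordinates $x$ and $y$. Let $\Delta$ be
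the diagonal. Then $X=W-\Delta$ is the complement of the braid arrangement in
$\C^2$.

\begin{theorem}
For infinitely many $\vrho\in\T^2$, there is a Massey triple product of classes
in $H^1(X,\cO_\vrho)$ that is nonzero modulo the span of all products of
degree-one classes. For these $\vrho$, the algebra $E^\bullet(X,\cO_\vrho)$ is
not $1$-formal, and the Lie algebra $\mathfrak{u}_\vrho$ of the prounipotent
radical of $\cS_\vrho$ has no quadratic presentation.
\end{theorem}

\begin{proof}
Let $r$ be an irrational real number. For $j=0,1$, set $\phi_j=dx/(x-j)$ and
$\chi_j=dy/(y-j)$. For $(s,t)\in\Z^2$, consider the flat connection
$$
\nabla_{s,t}=d+sr(\phi_0+\phi_1)-tr(\chi_0+\chi_1)
$$
on $W$. Let $\vrho$ be the pair of monodromy characters of $\nabla_{1,0}$ and
$\nabla_{0,1}$ on $X$. Infinitely many $\vrho$ arise as $r$ varies. The meridians
of $x=0$ and $y=0$ show that $\vrho$ is Zariski dense in $\G_m^2$. So
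$E^\bullet(X,\cO_\vrho)$ is the direct sum of the complexes
$(E^\bullet(X),\nabla_{s,t})$.

Write $H^\bullet_{s,t}$ for the cohomology of $\nabla_{s,t}$, and
$H^\bullet_s(U)$ for that of $d+sr(\phi_0+\phi_1)$ on $U$. The Gysin sequence of
$\Delta\subset W$ is
$$
H^1_{s,t}(W)\to H^1_{s,t}(X)\to H^0_{s-t}(U)\to H^2_{s,t}(W)\to
H^2_{s,t}(X)\xrightarrow{\Res}H^1_{s-t}(U).
$$

Set $a=\phi_0-\phi_1$ and $b=\chi_0-\chi_1$. If $s\neq0$, then $H^0_s(U)=0$, and
the class of $a$ in $H^1_s(U)$ is nonzero. Indeed, the integral of
$x^{sr}(1-x)^{sr}a$ over the Pochhammer contour is a nonzero multiple of
$\Gamma(sr)^2/\Gamma(2sr)\neq0$. The same holds for $b$ on the second factor. Set
$\eta=d\log(x-y)$ and $c=2\eta-\chi_0-\chi_1$. The Arnold relations
$(\phi_j-\chi_j)\wedge\eta=\phi_j\wedge\chi_j$ give
\begin{equation}
\label{Arnold}
\nabla_{s,s}\,c=sr\,a\wedge b.
\end{equation}

We claim that $H^1_{s,t}(W)\to H^1_{s,t}(X)$ is onto unless $s=t=0$. For
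$s\neq t$, this holds because $H^0_{s-t}(U)=0$. For $s=t\neq0$, the class of
$a\wedge b$ is nonzero on $W$ by the K\"unneth formula, and it vanishes on $X$ by
(\ref{Arnold}). So the map $\C=H^0_0(U)\to H^2_{s,s}(W)$ is injective, which
proves the claim. In particular, $H^1_{2,1}(X)=0$, since $H^1_{2,1}(W)=0$ by the
K\"unneth formula.

Consider a product of two degree-one classes whose weights add up to $(2,1)$. If
one weight is $(0,0)$, then the other class is zero. Otherwise both classes come
from $W$. In either case, the product has residue zero.

Now give $a$ weight $(1,0)$ and $b$ weight $(0,1)$. We have $a\wedge a=0$ and
$a\wedge b=\nabla_{1,1}(c/r)$. The Massey product $\langle a,a,b\rangle$ is thus
represented by $a\wedge c/r$ in weight $(2,1)$. Its residue is
$\pm(2/r)[a]\in H^1_1(U)$, which is nonzero. This proves the first assertion.

The others follow, as in \cite{Nark}, from standard facts. Such Massey products
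vanish in a $1$-formal algebra. An algebra with connected cohomology is
$1$-formal exactly when the Lie algebra of its $1$-minimal model is quadratically
presented. For $E^\bullet(X,\cO_\vrho)$, that Lie algebra is
$\mathfrak{u}_\vrho$, by a theorem of Deligne \cite{HainDeRham}.
\end{proof}

\end{document}
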